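\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pkl}{\mathbb{P}^{(k)}_\ell}
\newcommand{\podd}{\mathbb{P}^{(k)}_{2t+1}}
\newcommand{\peven}{\mathbb{P}^{(k)}_{2t+2}}

\title{\bf A short proof of the exact Tur\'an theorem\\ for $k$-uniform linear paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pkl$ consist of $\ell$ sets of size $k$, arranged in a row so that neighbours share one vertex and non-neighbours share none. F\"uredi, Jiang and Seiver proved that for $k\ge4$, $t\ge1$ and large $n$ the Tur\'an numbers of these paths are
\[
\ex_k(n,\podd)=\sum_{i=1}^t\binom{n-i}{k-1},\qquad
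\ex_k(n,\peven)=\sum_{i=1}^t\binom{n-i}{k-1}+\binom{n-t-2}{k-2},
\]
and that each is attained by a unique family. We give an elementary proof of the full theorem that relies on no outside result. The delta-system method is replaced by one observation on longest paths: each vertex can be given a bounded set of other vertices so that every edge meets the sets of all but at most one of its own vertices.
\end{abstract}

\section{Introduction}

We identify a $k$-uniform hypergraph on $[n]=\{1,\dots,n\}$ with a family $\cF\subseteq\binom{[n]}{k}$, and refer to its edges as \emph{members}. The \emph{Tur\'an number} $\ex_k(n,H)$ is the largest size of such a family with no copy of $H$. An $H$-free family of this size is \emph{extremal}. When $H$ is sparse, the extremal family is often governed by a few vertices. The Erd\H os--Ko--Rado theorem~\cite{EKR} is the first example, and the theorem below is another. Throughout,
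\[
f(n,k,t)=\binom{n-1}{k-1}+\binom{n-2}{k-1}+\dots+\binom{n-t}{k-1}
\]
is the number of $k$-subsets of $[n]$ that meet a given $t$-set.

\begin{theorem}[\textbf{Erd\H os~\cite{Erdos}}]
Fix $k$ and $t$, and let $n$ be large. If $\cF\subseteq\binom{[n]}k$ has no $t+1$ pairwise disjoint members, then $|\cF|\le f(n,k,t)$.
\end{theorem}

F\"uredi, Jiang and Seiver~\cite{FJS} showed that for $k\ge4$ the same bound holds when only a linear path of length $2t+1$ is forbidden, and they also settled paths of even length. The existing proofs of their theorem need a good deal of machinery. Our aim is to prove it by direct counting. For background on problems of this kind, see the survey~\cite{MVsurvey}.

\section{The problem for paths and the main result}

Erd\H os and Gallai~\cite{EG} proved that an $n$-vertex graph with no path of $\ell$ edges has at most $(\ell-1)n/2$ edges. Hypergraph versions were obtained for Berge paths by Gy\H ori, Katona and Lemons~\cite{GKL} and for loose paths by Mubayi and Verstra\"ete~\cite{MV}.

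Sets $F_1,\dots,F_\ell$ form a \emph{linear path} of length $\ell$ if $|F_i\cap F_{i+1}|=1$ for $1\le i<\ell$ and any two non-consecutive sets are disjoint. We allow the sets to have different sizes, and write $\pkl$ when they all have size $k$. Frankl~\cite{Frankl} solved the Tur\'an problem for $\ell=2$. We give a new proof of the following theorem, which covers all longer paths.

\begin{theorem}[\textbf{F\"uredi--Jiang--Seiver~\cite{FJS}}]\label{main}
Fix $k\ge4$ and $t\ge1$, and let $n$ be sufficiently large.
\begin{enumerate}
\item We have $\ex_k(n,\podd)=f(n,k,t)$. A family is extremal if and only if it is the family of all $k$-sets meeting some $t$-set $S$.
\item We have $\ex_k(n,\peven)=f(n,k,t)+\binom{n-t-2}{k-2}$. A family is extremal if and only if, for some $t$-set $S$ and some pair $Q$ disjoint from $S$, it is the family of all $k$-sets that meet $S$ or contain $Q$.
\end{enumerate}
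\end{theorem}

The lower bounds are immediate. In a linear path, a vertex lies in at most two sets and a pair lies in at most one. So linear paths have length at most $2t$ in the first family and at most $2t+1$ in the second.

The proof in~\cite{FJS} applies F\"uredi's intersection semilattice lemma~\cite{Furedi} repeatedly and classifies the resulting intersection patterns. It then uses theorems of Erd\H os and Gallai, of Erd\H os, and of Erd\H os, Ko and Rado. Kostochka, Mubayi and Verstra\"ete~\cite{KMV} found a second approach, which also handles $k=3$ and cycles. They pass to subhypergraphs of large codegree, sample at random from the shadow, and lift paths from complete partite subhypergraphs of the shadow. They then prove asymptotic, stability and exact results in turn. For large $k$, Keevash, Lifshitz, Long and Minzer~\cite{KLLM} obtained the exact values in a much wider range of $n$ by hypercontractivity and the junta method.

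Our proof uses none of these tools. Two short lemmas take the place of the semilattice lemma and the classification of patterns. One averaging argument then finds $S$, with only a bounded number of exceptional vertices.

Several ingredients come from earlier work. Fixing small covers of links, and counting edges by generating their vertices from those covers, is a device used for sunflowers by Brada\v c, Buci\'c and Sudakov~\cite{BBS}. In their problem every relevant link has a small cover. This is false for paths, and Lemma~\ref{cover} supplies a substitute by combining the classical longest path argument with vertex deletion. The idea that most members have a central vertex is from~\cite{FJS}, and our heavy pairs are a version of the kernel graph of that paper. Our last step also follows~\cite{FJS}, but it is shorter because there are $O(1)$ exceptional vertices in place of $O(\sqrt n)$. The new points are Lemma~\ref{cover}, its use in Lemma~\ref{centre}, and the averaging in Proposition~\ref{findS}.

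Section~\ref{sec:cover} contains the two lemmas, Section~\ref{sec:heavy} finds $S$, and Section~\ref{sec:exact} completes the proof. Section~\ref{sec:remarks} contains remarks that the proof does not need.

\section{Longest paths and local covers}\label{sec:cover}

From now on $k\ge4$, $t\ge1$, $\ell\in\{2t+1,2t+2\}$ and $s=k\ell$. The family $\cF\subseteq\binom{[n]}k$ contains no $\pkl$, and $n$ is large. Implied constants depend only on $k$ and $t$.

\begin{lemma}[\textbf{The cover lemma}]\label{cover}
There are sets $C(v)\subseteq[n]\setminus\{v\}$ for $v\in[n]$, each of size at most $s$, such that every $F\in\cF$ contains at most one vertex $v$ with $F\cap C(v)=\emptyset$.
\end{lemma}

\begin{proof}
Start with $U=[n]$, and write $\cF_U=\{F\in\cF:|F\cap U|\ge2\}$. While $\cF_U$ is nonempty, take a longest linear path $F_1,\dots,F_p$ in $\cF_U$; note that $p<\ell$. At most one vertex of $F_p$ lies in an earlier set of the path, so some $v\in F_p\cap U$ lies in no earlier set. Put
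\[
C(v)=(F_1\cup\dots\cup F_p)\setminus\{v\}.
\]
Every member of $\cF_U$ containing $v$ meets $C(v)$, since otherwise it would extend the path. Now remove $v$ from $U$ and repeat. When $\cF_U$ becomes empty, put $C(v)=\emptyset$ for the vertices left in $U$.

Let $F\in\cF$. At least $k-1$ of its vertices get removed. When each of the first $k-1$ of them is chosen as $v$, we still have $F\in\cF_U$, and hence $F\cap C(v)\neq\emptyset$.
\end{proof}

Fix such sets $C(v)$. Call $x\in F$ a \emph{centre} of $F$ if $x\in C(v)$ for every $v\in F\setminus\{x\}$.

\begin{lemma}\label{centre}
All but $O(n^{k-2})$ members of $\cF$ have a centre.
\end{lemma}

\begin{proof}
Call $x\in F$ a \emph{target} of $F$ if $x\in C(v)$ for some $v\in F$. By Lemma~\ref{cover}, every member has a target. Suppose that $x$ is the only target of $F$. Then $F\cap C(v)\subseteq\{x\}$ for all $v\in F$. This intersection is empty for $v=x$, so by Lemma~\ref{cover} it is nonempty for every other $v\in F$. Thus $x$ is a centre.

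It remains to count the members $F$ with two distinct targets $x,y$. Since $|F\setminus\{x,y\}|\ge2$, Lemma~\ref{cover} gives $v\in F\setminus\{x,y\}$ and $z\in F\cap C(v)$. By the symmetry between $x$ and $y$, we may assume $z\ne y$. Put $A=F\setminus\{y,z\}$. As $v\in A$ and $y$ is a target,
\[
z\in\bigcup_{u\in A}C(u)\qquad\text{and}\qquad y\in\bigcup_{u\in A\cup\{z\}}C(u).
\]
There are at most $n^{k-2}$ choices for $A$, then at most $ks$ for $z$, and then at most $ks$ for $y$. So there are at most $k^2s^2n^{k-2}$ such members.
\end{proof}

\section{Heavy pairs and the approximate structure}\label{sec:heavy}

A pair of vertices is \emph{heavy} if it lies in more than $sn^{k-3}$ members of $\cF$.

\begin{lemma}\label{heavy}
No linear path of length at least $\ell$ consists of members of $\cF$ and heavy pairs.
\end{lemma}

\begin{proof}
Suppose there is such a path. We may take its length to be $\ell$, so it has at most $s$ vertices. Let $Q$ be a heavy pair in the path. Each vertex outside $Q$ lies in at most $n^{k-3}$ members containing $Q$. Hence some member contains $Q$ and no other vertex of the path. Replacing $Q$ by this member keeps the path linear. Doing so for each heavy pair in turn gives a copy of $\pkl$ in $\cF$, a contradiction.
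\end{proof}

\begin{proposition}\label{findS}
If $|\cF|\ge f(n,k,t)$, then there is a $t$-set $S$ such that all but $O(1)$ vertices form a heavy pair with every vertex of $S$.
\end{proposition}

\begin{proof}
Define
\[
N(v)=\{x\in C(v):\{v,x\}\text{ is heavy}\},\qquad d(x)=|\{v:x\in N(v)\}|.
\]
At most $sn\cdot sn^{k-3}$ members contain a pair $\{v,x\}$ with $x\in C(v)\setminus N(v)$. At most $\binom{d(x)}{k-1}$ of the other members have centre $x$. Since $d(x)\le n$ and $k\ge 4$, Lemma~\ref{centre} gives
\[
|\cF|\le\sum_x\binom{d(x)}{k-1}+O(n^{k-2})\le\frac{n^{k-4}}{(k-1)!}\sum_xd(x)^3+O(n^{k-2}).
\]
We also have $|\cF|\ge f(n,k,t)=tn^{k-1}/(k-1)!-O(n^{k-2})$. Each $x$ lies in $N(u)\cap N(v)$ for exactly $d(x)^2$ ordered pairs $(u,v)$, and therefore
\begin{equation}\label{moment}
\sum_{(u,v)\in[n]^2}\ \sum_{x\in N(u)\cap N(v)}d(x)=\sum_xd(x)^3\ge tn^3-O(n^2).
\end{equation}

A set $\{x_1,\dots,x_{t+1}\}$ of $t+1$ vertices is contained in $N(v)$ for at most $t+1$ vertices $v$. Indeed, $t+2$ such vertices $v_0,\dots,v_{t+1}$ would give a path $v_0x_1v_1\cdots x_{t+1}v_{t+1}$ of $2t+2$ heavy pairs, contrary to Lemma~\ref{heavy}. So for each $u$, at most $(t+1)\binom{s}{t+1}$ vertices $v$ satisfy $|N(u)\cap N(v)|>t$. These $O(n)$ pairs $(u,v)$ contribute at most $sn$ each to the left side of~\eqref{moment}, and hence $O(n^2)$ in total.

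Averaging over the remaining pairs, we find a set $S=N(u)\cap N(v)$ with
\[
|S|\le t\qquad\text{and}\qquad\sum_{x\in S}d(x)\ge tn-O(1).
\]
As $d(x)\le n$, this forces $|S|=t$ and $d(x)=n-O(1)$ for every $x\in S$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:exact}

Write $f=f(n,k,t)$. Put $h=0$ if $\ell=2t+1$, and $h=\binom{n-t-2}{k-2}$ if $\ell=2t+2$. We assume $|\cF|\ge f+h$ and show that $\cF$ is one of the families described in the theorem.

Take $S=\{x_1,\dots,x_t\}$ from Proposition~\ref{findS}. Let $W$ be the set of vertices outside $S$ that form a heavy pair with every $x_i$, and let $Z=[n]\setminus(S\cup W)$. Then $|Z|=O(1)$. Split $\cF$ into three parts:
\begin{align*}
\cF_1&=\{F\in\cF:F\cap S\ne\emptyset\},\\
\cF_2&=\{F\in\cF:F\cap S=\emptyset,\ |F\cap W|\ge2\},\\
\cF_3&=\{F\in\cF:F\cap S=\emptyset,\ |F\cap W|\le1\}.
\end{align*}
Clearly $|\cF_1|\le f$ and $|\cF_3|\le n|Z|^{k-1}$.

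\medskip\noindent
\textbf{Claim 1.} If $\ell=2t+1$, then $\cF_2$ is empty. If $\ell=2t+2$, then any two members of $\cF_2$ share at least two vertices.

\begin{proof}[Proof of Claim 1]
Any distinct $w,w'\in W$ are joined by a path
\[
R=w\,x_1\,w_1\,x_2\cdots w_{t-1}\,x_t\,w'
\]
of $2t$ heavy pairs. Since $W$ is large, we can choose $w_1,\dots,w_{t-1}\in W$ outside any two given members of $\cF$. Below we choose them outside the members under discussion.

Let $\ell=2t+1$ and $F\in\cF_2$. Take $w\in F\cap W$ and $w'\in W\setminus F$. Then $F$ followed by $R$ contradicts Lemma~\ref{heavy}.

Let $\ell=2t+2$, and suppose that $E,F\in\cF_2$ have $|E\cap F|\le1$. Since $|F\cap W|\ge2$, we can take $w\in(F\cap W)\setminus E$. If $|E\cap F|=1$, take $w'\in W\setminus(E\cup F)$ and consider $E,F,R$ in this order. If $E\cap F=\emptyset$, take $w'\in E\cap W$ and consider $F,R,E$. Either way we get a linear path of length $2t+2$, contradicting Lemma~\ref{heavy}.
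\end{proof}

The next claim is a case of the Erd\H os--Ko--Rado theorem for $2$-intersecting families~\cite{EKR}. We include the standard argument.

\medskip\noindent
\textbf{Claim 2.} If $\ell=2t+2$, then $|\cF_2|\le h$. Equality holds only if $\cF_2$ is the family of all $k$-subsets of $[n]\setminus S$ containing some fixed pair.

\begin{proof}[Proof of Claim 2]
This is clear if some pair lies in all members of $\cF_2$. Otherwise fix $E\in\cF_2$, and for each pair $Q\subseteq E$ fix $E_Q\in\cF_2$ with $Q\not\subseteq E_Q$. By Claim 1, every member of $\cF_2$ contains some such $Q$ and also a vertex of $E_Q\setminus Q$. Hence $|\cF_2|\le\binom k2kn^{k-3}<h$.
\end{proof}

Thus $|\cF_2|\le h$ for both parities, and so $|\cF_1|+|\cF_3|\ge f$. Suppose that $Z$ contains a vertex $z$. Then $\{x_i,z\}$ is not heavy for some $i$, so at most $sn^{k-3}$ of the $k$-sets containing this pair belong to $\cF$. Since $k\ge4$ and $|Z|=O(1)$,
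\[
|\cF_1|+|\cF_3|\le f-\binom{n-2}{k-2}+sn^{k-3}+n|Z|^{k-1}<f,
\]
a contradiction. So $Z=\emptyset$, and hence $\cF_3=\emptyset$. Now $|\cF|\ge f+h$ forces $|\cF_1|=f$ and $|\cF_2|=h$. By Claims 1 and 2, $\cF$ is the family described in Theorem~\ref{main}. \qed

\section{Remarks and Problems}\label{sec:remarks}

\subsection{Triple systems}

Lemma~\ref{cover} also holds for $k=3$, but Lemma~\ref{centre} does not. Take $\lfloor n/4\rfloor$ disjoint pairs, and form all triples made of one of these pairs and one vertex outside all of them. A triple that meets one of the pairs contains it, so there is no $\mathbb P^{(3)}_3$. The family has about $n^2/8$ members. On the other hand, the pair formed by an outside vertex and any other vertex lies in at most one member, so for any bounded sets $C(v)$ only $O(n)$ members have a centre. Our proof therefore does not recover the results of~\cite{KMV} for $k=3$. It would be interesting to extend it to that case.

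\subsection{Long paths}

For fixed $k$, the only constant in the proof that is not polynomial in $\ell$ is the bound $(t+1)\binom{s}{t+1}$ in Proposition~\ref{findS}. It can be lowered to $(t+2)s$ as follows.

Fix $u$, and let $Y$ be the set of $v\notin N(u)$ with $|N(u)\cap N(v)|>t$. Form a bipartite graph by joining each $v\in Y$ to the vertices of $N(u)\cap N(v)$. Repeatedly delete vertices of $Y$ of degree at most $t$ and vertices of $N(u)$ of degree at most $t+1$. In a nonempty remainder, starting from $Y$, we could greedily build a path of $2t+2$ heavy pairs. So everything is deleted, which gives $(t+1)|Y|\le t|Y|+(t+1)s$ and $|Y|\le(t+1)s$. At most $s$ further vertices $v$ lie in $N(u)$.

With this change, the proof gives Theorem~\ref{main} for all $n\ge\ell^{c}$, where $c$ depends only on $k$.

\end{document}
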